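\documentclass{llncs}
\usepackage{amsmath}

\def\ra{\rightarrow}
\def\la{\leftarrow}
\def\Type{\mathit{Type}}
\def\Kind{\mathit{Kind}}

\begin{document}

\title{A Short Proof of the Undecidability of Typability in the
Lambda-Pi-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dowek proved that, in some fixed context of the $\lambda\Pi$-calculus,
no algorithm recognizes the typable pure terms. We give a simpler proof.
Besides the Post equation itself it needs a single typing constraint,
which is analyzed by looking at the head of one normal term.
\end{abstract}

\section*{Introduction}

In a language built on the $\lambda\Pi$-calculus \cite{HHP}, such as Elf
\cite{Pfenning}, types contain terms. Restoring omitted type annotations may
therefore require inventing terms that occur nowhere in the program. Dowek
\cite{Dowek93} showed that it is undecidable whether this can be done.

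His proof, the only one we know of, adapts Huet's reduction of the Post
correspondence problem to third order unification \cite{Huet}. It uses a
variable $g$ of unknown type five times. Two occurrences express the Post
equation. Three others constrain the type of $g$: one fixes its domains, one
makes it encode a sequence of indices, and one excludes the empty sequence.
The analysis goes through two auxiliary higher order unknowns, a lemma on head
symbols and an inductive classification of the solutions.

We show that these three constraints can be replaced by one: applied to
identity functions, $g$ must have the type $\Pi x:T.(P~x)$. Because $x$ is
bound in this type, $g$ is forced to take one more argument and to put it at
the end of the encoded sequence. We pass the last pair of the solution through
this argument, so there is no empty sequence to exclude. The type of $g$ is
then read off directly from its normal form.

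The ingredients have precedents. The encoding of words is Huet's. Equating two
types by means of a variable $h$, and testing $g$ on identity functions, come
from \cite{Dowek93}. An identity test against a bound variable characterizes
Church numerals in \cite{Dowek01}. Spies and Forster \cite{SF} simplified
Huet's proof for unification by singling out one pair. They apply its words to
the \emph{result} of the unknown. Here the unknown is hidden in a type, where
a pure term cannot name it, and we supply these words as \emph{arguments}
instead.

\section{The Lambda-Pi-Calculus}

We use the system $\lambda P$ of \cite{Barendregt}, whose terms are
$$t~::=~\Type~|~\Kind~|~x~|~(t~t)~|~\lambda x:t.t~|~\Pi x:t.t$$
Terms are taken up to renaming of bound variables, and the variables declared
in a context are distinct. We abbreviate $\Pi x:U.V$ to $U \ra V$ if $x$ is not
free in $V$. The relation $\cong$ is $\beta$-equivalence; everything below also
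holds for $\beta\eta$-equivalence. With $s$ ranging over $\Type$ and $\Kind$,
the rules are
$$\frac{}{[~]~\mbox{well-formed}} \qquad
\frac{\Gamma \vdash U:s}{\Gamma[x:U]~\mbox{well-formed}} \qquad
\frac{\Gamma~\mbox{well-formed}}{\Gamma \vdash \Type:\Kind}$$
$$\frac{\Gamma~\mbox{well-formed} \quad x:U \in \Gamma}{\Gamma \vdash x:U}
\qquad
\frac{\Gamma \vdash U:\Type \quad \Gamma[x:U] \vdash V:s}
     {\Gamma \vdash \Pi x:U.V:s}$$
$$\frac{\Gamma \vdash \Pi x:U.V:s \quad \Gamma[x:U] \vdash t:V}
       {\Gamma \vdash \lambda x:U.t:\Pi x:U.V} \qquad
\frac{\Gamma \vdash t:\Pi x:U.V \quad \Gamma \vdash u:U}
     {\Gamma \vdash (t~u):V[x \la u]}$$
$$\frac{\Gamma \vdash t:U \quad \Gamma \vdash U:s \quad \Gamma \vdash V:s
        \quad U \cong V}{\Gamma \vdash t:V}$$
In a given context, $U$ is a \emph{type} if $U:\Type$ and a \emph{kind} if
$U:\Kind$, and $t$ is an \emph{object} if $t:U$ for some type $U$. Abstractions
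and products bind only object variables.

We rely on the following standard facts \cite{Barendregt,HHP} (see
\cite{Geuvers} for $\beta\eta$).
\begin{itemize}
\item Reduction preserves typing, and a well-typed term has exactly one normal
form. Two terms of the same type are equivalent if and only if their normal
forms coincide.
\item Types are unique up to equivalence, and the rules for abstraction and
application can be inverted up to equivalence.
\item A normal type is either a product of normal types or an \emph{atom}
$(X~u_1~...~u_m)$, where $X$ is a variable declared with a kind. A normal object
whose type is an atom has the form $(z~u_1~...~u_m)$, where $z$ is a variable.
\end{itemize}

\section{Typability in the Lambda-Pi-Calculus}

\begin{definition}
\emph{Pure terms} are given by $t ::= x~|~(t~t)~|~\lambda x.t$. The
\emph{content} of an object is the pure term obtained by turning each
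$\lambda x:U$ into $\lambda x$. A pure term is \emph{typable} in $\Gamma$ if it
is the content of an object in some extension $\Gamma\Delta$ of $\Gamma$.
\end{definition}

We use the familiar erasure of dependencies \cite{HHP}.

\begin{definition}
The \emph{skeleton} of a normal type is defined by
$(\Pi x:U.V)^\circ = U^\circ \ra V^\circ$ and $(X~u_1~...~u_m)^\circ = X$.
The skeleton of any other type is that of its normal form.
\end{definition}

\begin{proposition}\label{skeleton}
If the objects $g$, $u_1$, \dots, $u_n$ and $(g~u_1~...~u_n)$ have the types
$G$, $U_1$, \dots, $U_n$ and $V$, then
$G^\circ = U_1^\circ \ra ... \ra U_n^\circ \ra V^\circ$.
\end{proposition}
\begin{proof}
It suffices to treat one argument and iterate. We have $G \cong \Pi x:U_1.W$
and $V \cong W[x \la u_1]$, with $W$ normal. The object variable $x$ is not the
head of an atom, so substituting for it in $W$ and normalizing changes only the
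arguments of atoms. Hence $V^\circ = W^\circ$. \qed
\end{proof}

\section{Post Correspondence Problem}

\begin{definition}
A \emph{Post problem} is a list $(\varphi_1,\psi_1), ..., (\varphi_n,\psi_n)$
of pairs of non-empty words in the letters $a$ and $b$. A \emph{solution ending
in $k$} is a sequence of indices $i_1, ..., i_p, k$, with $p \geq 0$, such that
$$\varphi_{i_1} ... \varphi_{i_p} \varphi_k = \psi_{i_1} ... \psi_{i_p} \psi_k$$
\end{definition}

\begin{theorem}[Post \cite{Post}]\label{post}
No algorithm decides, given a Post problem, whether it has a solution ending in
one of the indices $1, ..., n$.
\end{theorem}

\section{Undecidability of Typability in the Lambda-Pi-Calculus}

We fix the context
\begin{multline*}
\Gamma = [T:\Type;~a:T \ra T;~b:T \ra T;~c:T;\\
P:T \ra \Type;~F:(\Pi x:T.(P~x)) \ra T]
\end{multline*}

\begin{definition}[after Huet \cite{Huet}]
For a word $w = l_1 ... l_m$ and a term $u$, let $w \cdot u$ be the term
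$(l_1~(...(l_m~u)...))$, and let $\tilde{w}$ be the pure term
$\lambda y.(w \cdot y)$.
\end{definition}

\begin{theorem}[Dowek \cite{Dowek93}]
The set of pure terms typable in $\Gamma$ is undecidable.
\end{theorem}
\begin{proof}
Given a Post problem and an index $k$, let
\begin{align*}
u &= (g~\tilde{\varphi}_1~...~\tilde{\varphi}_n~(\varphi_k \cdot c))\\
v &= (g~\tilde{\psi}_1~...~\tilde{\psi}_n~(\psi_k \cdot c))\\
e &= (g~\lambda y.y~...~\lambda y.y) \qquad \mbox{($n$ arguments)}\\
t_k &= \lambda g.\lambda h.(h~u~(h~v~(F~e)))
\end{align*}
We prove that $t_k$ is typable in $\Gamma$ exactly when there is a solution
ending in $k$. A test for typability, run on $t_1, ..., t_n$, would then
contradict Theorem~\ref{post}.

Both directions use one computation. Suppose that the variables $y$ have type
$T$ and that, for some indices $i_1, ..., i_p$, the variable $g$ has type
\begin{equation}\label{typeofg}
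\Pi x_1:T \ra T.~...~\Pi x_n:T \ra T.\Pi x:T.(P~(x_{i_1}~(...(x_{i_p}~x)...)))
\end{equation}
Then $e$ has type $\Pi x:T.(P~x)$, and $u$ and $v$ have the normal types
\begin{equation}\label{typesofuv}
(P~(\varphi_{i_1} ... \varphi_{i_p} \varphi_k \cdot c))
\qquad \mbox{and} \qquad
(P~(\psi_{i_1} ... \psi_{i_p} \psi_k \cdot c))
\end{equation}
These two types coincide if and only if $i_1, ..., i_p, k$ is a solution.

\medskip

Suppose $t_k$ is the content of an object in $\Gamma\Delta$. We keep the same
names for the annotated subterms, and call $G$ the normal form of the type of
$g$. In $\tilde{\varphi}_i$ the variable $y$ is an argument of $a$ or $b$, so
$\tilde{\varphi}_i$ has type $T \ra T$. The term $e$ is an argument of $F$, so
it has type $\Pi x:T.(P~x)$. Proposition~\ref{skeleton}, applied to $u$ for the
first $n$ domains and to $e$ for the rest, gives
$G^\circ = (T \ra T) \ra ... \ra (T \ra T) \ra T \ra P$. As $T$ takes no
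argument and $P$ takes one,
$$G = \Pi x_1:T \ra T.~...~\Pi x_n:T \ra T.\Pi x:T.(P~M)$$
with $M$ a normal term of type $T$. In particular all the variables $y$ have
type $T$.

Write $M = (x_{i_1}~(...(x_{i_p}~N)...))$ with $p \geq 0$ as large as possible.
The term $N$ is normal of type $T$, so $N = (z~N_1~...~N_m)$ for a variable $z$.
This variable is not an $x_i$: otherwise typing would force $m = 1$, and $p$
would not be maximal. Let $\sigma$ substitute $\lambda y:T.y$ for every $x_i$.
The term $e$ has both the types $\Pi x:T.(P~x)$ and $\Pi x:T.(P~M\sigma)$, so
$$x \cong M\sigma \cong N\sigma = (z~N_1\sigma~...~N_m\sigma)$$
Reducing the right-hand side changes neither $z$ nor $m$. Hence $N = x$, and
$G$ is the type (\ref{typeofg}). Finally $u$ and $v$ both occur as the first
argument of $h$, so their types (\ref{typesofuv}) are equivalent. Being normal,
they coincide, and $i_1, ..., i_p, k$ is a solution.

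\medskip

Conversely, let $i_1, ..., i_p, k$ be a solution, so that the two types
(\ref{typesofuv}) are one type $U$. Annotate $g$ with (\ref{typeofg}), $h$ with
$U \ra T \ra T$ and every $y$ with $T$. The result is an object in $\Gamma$
whose content is $t_k$. \qed
\end{proof}

\begin{remark}
The converse direction uses no extension of $\Gamma$, so the theorem also holds
if $\Delta$ is required to be empty. Moreover, the construction of $t_k$ is a
many-one reduction from the Post problem with a prescribed last pair. Up to
reversal of words, this is the modified Post correspondence problem of
\cite{HU}.
\end{remark}

\end{document}
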